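\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{The Momentum Spectrum and the Rate of\\ Adiabatic Pair Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac equation with an external field that varies on the time scale $1/\eps$ and pushes bound states into the continuum. We determine the outgoing wave function in norm as $\eps\to0$. From it we obtain the momentum distribution of the created particle and the decay law of the critical state. The field is an arbitrary bounded matrix inside a ball and equals $\nu/|x|$, $\nu\ge0$, outside. The edge of the continuum may carry eigenfunctions and resonances of any multiplicity. For $\nu=0$ the momentum follows Weibull laws. Its scale is $\eps^{1/3}$ for a resonance and $\eps^{1/5}$ for a generic bound state, whose lifetime on the slow time scale is $\eps^{2/5}$. For $\nu>0$ the momentum is $2\pi\nu/\log(1/\eps)$ to leading order, with Gumbel fluctuations.
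\end{abstract}

\tableofcontents

\section{Introduction}

A strong external field can move an eigenvalue of the Dirac operator across the whole spectral gap. If the field varies slowly, a particle of the Dirac sea follows the eigenvalue. It is released into the opposite continuum when the field becomes critical, and it leaves a hole behind. This is spontaneous, or adiabatic, pair creation \cite{BSS,GZ}. Nenciu \cite{N1,N2} gave the problem its mathematical form. Pickl and D\"urr \cite{PD} proved that the release has probability tending to one, for compactly supported electric fields whose critical states are square integrable. One then wants to know when the particle appears and with which momentum. The present paper answers these two questions.

The rate and the momentum spectrum are the motivation that Pickl \cite{P} gives for his estimates of generalized eigenfunctions near criticality. Those estimates describe a narrow resonance of the operator with frozen time. From its width, Pickl and D\"urr \cite{PD2} predict a lifetime of order $\eps^{2/5}$, where $\eps$ is the adiabatic parameter. Their proof gives the upper bound $\eps^{1/3}$. They also stress that the frozen line shape is not the spectrum of the emitted particle, since the resonance moves while it decays, and they leave the spectrum open.

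Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} prove the loss of the bound state, and a lower bound on its lifetime, for a quantum dot coupled to a continuum. They list threshold resonances as an open case. Fedotov \cite{F} obtains detailed asymptotics for an explicitly solvable one-dimensional well. Adiabatic theorems for shape resonances \cite{AF,EH} concern resonances that stay away from the threshold. To our knowledge, no limit law for the momentum or for the emission time has been proved for the Dirac equation.

The physics literature does suggest an answer. Demkov \cite{D} solved the zero-range model. Demkov and Osherov \cite{DO} solved a class of models that are linear in time, by an integral over the energy. Solov'ev \cite{S} turned this into a formal method for general Schr\"odinger operators; see also \cite{SP}. For nuclei, the Gamow factor in the width of the diving level and the quasi-static treatment of the positron spectrum go back to \cite{ZP,GP}. Our ansatz is a matrix version of Solov'ev's. What we add is its construction for general Dirac operators, a proof that it approximates the true solution in norm, and the resulting classification of limit laws.

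We now fix the setting, in units $c=m=\hbar=1$. On $L^2(\R^3)^4$ let
\begin{equation}\label{dirac}
D(s)=D^0+A(s),\qquad D^0=-i\alpha\cdot\nabla+\beta,\qquad i\eps\,\partial_s\psi=D(s)\psi ,
\end{equation}
with the Dirac matrices in the standard representation. We write $U^\eps(s,t)$ for the propagator. The potential $A(s,x)$ is a Hermitian $4\times4$ matrix, and for some $\nu\ge0$ and $R>0$
\begin{equation}\label{tail}
A(s,x)=\nu/|x|\qquad\text{for }|x|\ge R\text{ and all }s .
\end{equation}
As in \cite{P,PD}, the level reaches the upper edge $+1$, at time $s=0$. Charge conjugation gives the emission of positrons by a nucleus, with $\nu$ equal to the nuclear charge times the fine structure constant. Constants $C,c>0$ do not depend on $\eps$ and may change from line to line.

Here is the idea for a non-degenerate level. For real $E$ near $0$ we look for the \emph{complex time} $\sigma(E)$ at which the Dirac operator has a purely outgoing solution $\Phi_E$ of energy $1+E$. We then try
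\[
\psi(s)\approx\frac{e^{-is/\eps}}{\sqrt{2\pi\eps}}\int\exp\Big(\frac i\eps\int_0^E\sigma-\frac{iEs}\eps\Big)\Phi_E\,dE .
\]
This leads to Solov'ev's formula
\begin{equation}\label{preview}
\operatorname{Prob}(\text{kinetic energy}>E)\approx\exp\Big(-\frac2\eps\int_0^E\im\sigma\Big).
\end{equation}
The eigenvalue, as a function of time, is lost in the continuum. The function $\sigma(E)$, in contrast, comes from a Fredholm equation that stays non-degenerate across the edge. Moreover, the error of the ansatz is located in the region where the field varies, and one integration by parts brings it close to the size we need.

Section 2 collects the stationary facts. Section 3 states the results and Section 4 discusses them. Section 5 proves the approximation of the wave function, and Section 6 derives the limit laws. The estimates for the Coulomb tail are in the Appendix.

\section{The Lippmann--Schwinger Equation near the Edge}

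Enlarge $R$ so that $\nu/R\le1/2$, let $B=\{|x|<R\}$, and put
\[
A_r=\frac{\nu}{\max(|x|,R)},\qquad D_r=D^0+A_r,\qquad H_r=D_r-1,
\]
\[
H(s)=D(s)-1=H_r+W(s).
\]
Then $W(s)$ is supported in $\overline B$. Since $0\le A_r\le1/2$, the operator $H_r$ has no spectrum in $(-3/2,0)$. The energy $E$ is measured from the edge. The momentum is $k=\sqrt{E(2+E)}$, with $k\in i\R_+$ for $E<0$, and $E(k)=\sqrt{1+k^2}-1$.

We use partial waves $(\kappa,m)$, $\kappa\in\mathbb Z\setminus\{0\}$, as in \cite[Section 4.6]{T}. Let $u=u_{\kappa m}(r)$ and $w=w_{\kappa m}(r)$ be the radial functions of the upper and lower components, normalized in $L^2(dr)$. The equation $(H_r-E)\Phi=0$ reads
\begin{equation}\label{radial}
u'=-\frac\kappa ru+(2+E-A_r)w,\qquad w'=\frac\kappa rw+(A_r-E)u .
\end{equation}
The upper component has orbital angular momentum $\ell(\kappa)=\kappa$ for $\kappa>0$ and $\ell(\kappa)=-\kappa-1$ for $\kappa<0$.

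\begin{lemma}\label{free}
For small $|E|$ the limit $K(E)=\lim_{\delta\downarrow0}1_B(H_r-E-i\delta)^{-1}1_B$ exists in operator norm, uniformly in $E$. It is compact on $L^2(B)$, and self-adjoint for $E\le0$. Zero is not an eigenvalue of $H_r$.

For $f\in L^2(B)$, $K(E)f$ is the restriction of the solution of $(H_r-E)\Phi=f$ that is outgoing if $E>0$, lies in $L^2$ if $E<0$, and satisfies $(1+|x|)^{-1}\Phi\in L^2$ if $E=0$. Outside $B$ this solution is determined by the sequence $(u_{\kappa m}(R))\in\ell^2$, which depends continuously on $(E,f)$. For $E>0$ there are numbers $\tau_\kappa(E)>0$ with
\begin{equation}\label{flux}
2\langle f,\im K(E)f\rangle=\sum_{\kappa,m}\tau_\kappa(E)\,|u_{\kappa m}(R)|^2 .
\end{equation}
\begin{itemize}
\item[(a)] Let $\nu=0$. Then $K$ and the map $f\mapsto(u_{\kappa m}(R))$ extend holomorphically in $k$ to a neighborhood of $0$. The extension of $K$ is self-adjoint for all imaginary $k$, and
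\[
K=K(0)+ikK_1+O(k^2),\qquad K_1f=\frac{1+\beta}{4\pi}\int f .
\]
The number $\tau_\kappa$ is a decreasing function of $\ell=\ell(\kappa)$, and $\tau_\kappa\sim k(kR)^{2\ell}/((2\ell-1)!!)^2$ as $k\downarrow0$, where $(-1)!!=1$.
\item[(b)] Let $\nu>0$. Then $K$ is $C^\infty$ in $E$, and the solutions for $E=0$ lie in $L^2$. The numbers $e^{2\pi\nu/k}\tau_\kappa(E)$ are bounded uniformly in $\kappa$ and converge to limits $\tau^0_\kappa>0$ as $E\downarrow0$. For the solution of \eqref{radial} with $E=0$ that decays at infinity,
\begin{equation}\label{tau0}
\tau_\kappa^0|u(R)|^2=\sqrt{2\nu}\,\lim_{r\to\infty}r^{-1/2}e^{2\sqrt{8\nu r}}|u(r)|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Green's formula for \eqref{radial}, the left side of \eqref{flux} equals $2\sum\im(\bar uw)(R)$. Hence $\tau_\kappa=2\im(w/u)(R)$, evaluated on the outgoing solution.

For $\nu=0$ the resolvent has the kernel $(D^0+1+E)\,e^{ik|x|}/(4\pi|x|)$. As a map $L^2(B)\to H^1(B)$ it is holomorphic in $k$, which gives the statements on $K$. The outgoing solution is $u=kr\,h^{(1)}_\ell(kr)$, so $\tau_\kappa=2k(2+E)^{-1}|u(R)|^{-2}$. Now use
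\[
|xh^{(1)}_\ell(x)|^2=\sum_{j=0}^\ell\frac{(\ell+j)!\,(2j)!}{(\ell-j)!\,j!^2}\,(2x)^{-2j}
\]
from \cite[\S10.49]{DLMF}. The case $\nu>0$ is proved in the Appendix.
\end{proof}

\subsection{Critical Fields}

Let
\[
\N=\{\Phi\in H^1_{\rm loc}:\ H(0)\Phi=0,\ (1+|x|)^{-1}\Phi\in L^2\}.
\]
By Lemma \ref{free}, restriction to $B$ identifies $\N$ with the kernel of $1+K(0)W(0)$. In particular $n=\dim\N$ is finite. If $\nu>0$, then $\N\subset L^2$. If $\nu=0$, the explicit kernel gives
\begin{equation}\label{L2}
\Phi\in L^2\iff K_1W(0)\Phi=0\iff u_{-1,m}(R)=0\ \text{ for }m=\pm\tfrac12 .
\end{equation}
This is the distinction between bound states and resonances made in \cite{P}.

\begin{lemma}\label{ucp}
If $\Phi\in\N$ and all $u_{\kappa m}(R)$ vanish, then $\Phi=0$.
\end{lemma}

\begin{proof}
Such a $\Phi$ vanishes outside $B$. Put $\varphi=e^{\lambda x_1^2/2}\Phi$. The operator $S=\alpha_1(\alpha_2\partial_2+\alpha_3\partial_3)$ is symmetric and commutes with $\partial_1$, so
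\[
\|e^{\lambda x_1^2/2}\alpha\cdot\nabla\Phi\|^2=\|\partial_1\varphi\|^2+\|(S-\lambda x_1)\varphi\|^2+\lambda\|\varphi\|^2 .
\]
By the equation, the left side is at most $C\|\varphi\|^2$. Take $\lambda>C$.
\end{proof}

\begin{definition}\label{crit}
The field $A$ \emph{passes through criticality} if \eqref{tail} holds and
\begin{itemize}
\item[(a)] $s\mapsto A(s)\in L^\infty$ is $C^\infty$, and $A$, $A'$ are bounded on $\R$;
\item[(b)] $n\ge1$, and $\langle\Phi,A'(0)\Phi\rangle>0$ for all $\Phi\in\N\setminus\{0\}$.
\end{itemize}
The critical level is called \emph{simple} in each of the following cases:
\begin{itemize}
\item[(i)] $n=1$;
\item[(ii)] the field is electric (a multiple of the unit matrix) and $n=2$;
\item[(iii)] the field is electric and radial, and $\N$ is irreducible under rotations.
\end{itemize}
\end{definition}

Condition (b) says that the level crosses the edge transversally. By time reversal symmetry, $n=2$ is the smallest multiplicity for an electric field. Nothing is assumed about the spectrum of $D(s)$ at later times. The field may be switched off, the level may come back, and other levels may dive.

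We give $\N$ the scalar product $\langle\cdot,A'(0)\,\cdot\rangle$ and fix an orthonormal basis. We regard this basis as a map $\Phi_0:\C^n\to\N$, so that $\Phi_0^*W'(0)\Phi_0=1$. Maps defined on $\C^n$ are measured in the Hilbert--Schmidt norm.

\section{Outgoing Waves for Fields Passing through Criticality}

Throughout, $A$ passes through criticality. Let $\Pi_k$ be the spectral projection of $D_r$ for $(\sqrt{1+k^2},\infty)$. For $\nu=0$ it projects onto positive energy and $|p|>k$. For $\nu>0$ it refers to the momentum that the particle has after it has left the Coulomb field.

In Lemma \ref{family} we construct $n\times n$ matrices $Z(E)$ and maps $f_E:\C^n\to L^2(B)$, for $|E|\le e_0$. They do not depend on $\eps$, and $Z(E)$ is the matrix form of the complex time $\sigma(E)$. Fix a real $\chi\in C_c^\infty((-e_0,e_0))$ with $\chi=1$ near $0$, and define the matrix $c=c^\eps(E)$ and the maps $F$, $\Omega^\eps$ by
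\begin{equation}\label{ode}
-i\eps\,\partial_Ec=Z(E)\,c,\qquad c(0)=1,
\end{equation}
\begin{equation}\label{Omega}
F(t)=\frac1{\sqrt{2\pi\eps}}\int e^{-iEt/\eps}\chi(E)f_E\,c(E)\,dE,\qquad
\Omega^\eps=-\frac i\eps\int_\R e^{iH_rt/\eps}F(t)\,dt .
\end{equation}
For $\nu=0$, the Fourier transform of $\Omega^\eps$ at $p$ is the positive energy part of $-i\sqrt{2\pi/\eps}\,\chi(E)\widehat{f_E}(p)c(E)$, with $E=E(|p|)$.

\begin{thm}[Outgoing wave]\label{main}
There are $e_*>0$ and $s_*<0$ such that, for $s_*\le s<0$, the spectral projection $P(s)$ of $D(s)$ for $(1-e_*,1)$ has rank $n$. The corresponding eigenvalues tend to $1$ as $s\uparrow0$.

Fix $s_0\in[s_*,0)$. There are unitary maps $J^\eps:\C^n\to\Ran P(s_0)$ such that for every $s_1>0$
\begin{equation}\label{mainnorm}
\lim_{\eps\to0}\ \sup_{s\ge s_1}\big\|U^\eps(s,s_0)J^\eps-e^{-iD_rs/\eps}\,\Omega^\eps\big\|=0 .
\end{equation}
The momentum distribution $T^\eps(k)=\|\Pi_kU^\eps(s,s_0)J^\eps z\|^2$ satisfies
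\begin{equation}\label{maintail}
T^\eps(k)=|c^\eps(E(k))z|^2+o(1),
\end{equation}
uniformly for $0\le E(k)\le e_0$, for $s\ge s_1$ and for unit vectors $z\in\C^n$. For a simple level $Z(E)=\sigma(E)$ is a scalar, and \eqref{preview} holds up to $o(1)$.
\end{thm}

Every normalized state in $\Ran P(s_0)$ is of the form $J^\eps z$. In the next two theorems the limits are again uniform in $s\ge s_1$ and in $z$. The two cases $\nu=0$ and $\nu>0$ behave quite differently.

\begin{thm}[Short-range fields]\label{weibull}
Let $\nu=0$. There are an orthonormal basis $z_1,\dots,z_n$ of $\C^n$, integers $\ell_j\ge0$ and numbers $\gamma_j>0$ such that, uniformly in $k\ge0$,
\begin{equation}\label{weib}
T^\eps(k)=\sum_{j=1}^n|\langle z_j,z\rangle|^2\exp\Big(-\frac{\gamma_j\,k^{2\ell_j+3}}{(2\ell_j+3)\,\eps}\Big)+o(1).
\end{equation}
The number of $j$ with $\ell_j=0$ is the codimension of $\N\cap L^2$ in $\N$.

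For a simple level, $\ell_j=\ell$ and $\gamma_j=\gamma$ do not depend on $j$. Suppose that the upper component of a normalized $\Phi\in\N$ behaves like $|x|^{-\ell'-1}y(x/|x|)$ at infinity, with $y\ne0$. If $\ell'\le1$, or in case (iii), then
\[
\ell=\ell',\qquad \gamma=\|y\|^2_{L^2(S^2)}\big/((2\ell-1)!!)^2 .
\]
\end{thm}

For $\nu>0$ and $\Phi\in\N$ put
\[
\gamma(\Phi)=\sqrt{2\nu}\,\sum_{\kappa,m}\ \lim_{r\to\infty}r^{-1/2}e^{2\sqrt{8\nu r}}|u_{\kappa m}(r)|^2 .
\]
By Lemmas \ref{free} and \ref{ucp} this quadratic form is finite and positive definite. Let $\gamma_-\le\gamma_+$ be its extreme values on the unit sphere of $\N$.

\begin{thm}[Coulomb fields]\label{gumbel}
Let $\nu>0$ and $L=\log(1/\eps)$. For $\xi\in\R$ let
\[
k^\eps(\xi)=\frac{2\pi\nu}{L-3\log L+\xi}.
\]
Then
\[
\exp(-4\pi^2\nu^2\gamma_+e^{-\xi})-o(1)\ \le\ T^\eps(k^\eps(\xi))\ \le\ \exp(-4\pi^2\nu^2\gamma_-e^{-\xi})+o(1).
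\]
In particular, $L$ times the momentum converges to $2\pi\nu$ in probability. For a simple level $\gamma_-=\gamma_+=:\gamma$. If $\mathsf k$ denotes the momentum, then in this case
\[
\frac{2\pi\nu}{\mathsf k}-L+3\log L-\log(4\pi^2\nu^2\gamma)
\]
converges in distribution to the standard Gumbel law.
\end{thm}

For a simple level we write
\begin{equation}\label{T0}
T_0^\eps(k)=\exp\Big(-\frac{\gamma\,k^{2\ell+3}}{(2\ell+3)\eps}\Big)\quad(\nu=0),\qquad
T_0^\eps(k)=\exp\Big(-\frac{\gamma\,k^3e^{-2\pi\nu/k}}{2\pi\nu\,\eps}\Big)\quad(\nu>0).
\end{equation}

\begin{thm}[Decay law]\label{decay}
Let the level be simple with $\N\subset L^2$, and let $P_\N$ be the orthogonal projection of $L^2$ onto $\N$. The number $b=\langle\Phi,A'(0)\Phi\rangle/\|\Phi\|^2$ is the same for all $\Phi\in\N\setminus\{0\}$. Uniformly in $s\ge0$ and in normalized $\psi\in\Ran P(s_0)$,
\[
\|P_\N U^\eps(s,s_0)\psi\|^2=T_0^\eps\big(\sqrt{2bs}\,\big)+o(1).
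\]
\end{thm}

The statements are most explicit for fields of the type studied in \cite{PD}.

\begin{corollary}\label{cor}
Let $A(s,x)=\mu(s)A(x)$, where $A\ge0$ is electric, bounded and compactly supported. Let $\mu\in C_c^\infty(\R)$ with $\mu(0)=1$ and $\mu'(0)>0$. Suppose that $n=2$, and that $\N$ contains a state $\Phi$ with $\|\Phi\|=1$ whose upper component behaves like $|x|^{-2}y(x/|x|)$, $y\neq0$. Put $b=\mu'(0)\langle\Phi,A\Phi\rangle$. Then for normalized $\psi\in\Ran P(s_0)$, for $s>0$ and for $q,t\ge0$,
\begin{align*}
\|\Pi_{\eps^{1/5}q}\,U^\eps(s,s_0)\psi\|^2&\to\exp\big(-\|y\|^2q^5/(5b)\big),\\
\|P_\N\,U^\eps(\eps^{2/5}t,s_0)\psi\|^2&\to\exp\big(-\|y\|^2(2bt)^{5/2}/(5b)\big).
\end{align*}
\end{corollary}

\begin{proof}
A nonzero element of $\N$ is not annihilated by $A$, so Definition \ref{crit}(b) holds. The state $b^{-1/2}\Phi$ is normalized in $\N$. Theorem \ref{weibull} gives $\ell=1$, $\gamma=\|y\|^2/b$ and $\N\subset L^2$. Now apply \eqref{weib} and Theorem \ref{decay}.
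\end{proof}

\section{Discussion of the Results}

\begin{itemize}
\item[(a)] The lifetime exponent $2/5$ predicted in \cite{PD2} is correct. The decay is not exponential in time, because the width of the resonance grows like $s^{3/2}$ while the state decays.

\item[(b)] The narrow line of the frozen operator does not survive. For $\nu=0$ the spread of the momentum is as large as its mean. A Coulomb tail produces a line again, of relative width $1/\log(1/\eps)$. Its position depends to leading order only on the total charge. The Coulomb barrier dominates the centrifugal one, so all partial waves contribute to $\gamma$ at the same order. For this reason Theorem \ref{gumbel} involves no exponent $\ell$.

\item[(c)] For $\nu=0$, charge conjugation gives the same theorems at the lower edge. Consider a level with $\kappa=1$ in a radial well. At the upper edge it is a bound state with $\ell=1$. At the lower edge the two components exchange roles, and it is a resonance with $\ell=0$. In the Dirac sea picture, the particle therefore leaves with momentum of order $\eps^{1/5}$. The hole, which is released as the field is switched off, has the smaller momentum $\eps^{1/3}$.

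\item[(d)] As in \cite{PD}, we work with solutions of the one-particle equation in an external field. We assume more regularity in time than \cite{PD}, and less in space. Condition \eqref{tail} admits arbitrary fields in an arbitrarily large ball. It covers the monopole approximation for extended nuclei \cite{M} while they stay in that ball, but not the multipole tail of a two-center potential. The theorems describe the limit $\eps\to0$ and give no rate of convergence. Present heavy-ion collisions are too fast to be in this regime.
\end{itemize}

\section{Proof of Theorem \ref{main}}

\subsection{The Levels below the Edge}

\begin{lemma}\label{levels}
There are $e_*,s^\sharp>0$ with the following properties for $|s|\le s^\sharp$. The point $-e_*$ is not in the spectrum of $H(s)$. The projection $P(s)=1_{(-e_*,0)}(H(s))$ has rank at most $n$, and $P(s)=0$ for $s\ge0$.
\end{lemma}

\begin{proof}
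Let $\Pi$ be the orthogonal projection of $L^2(B)$ onto $\N$. Suppose that $(1+K(0)(W(0)+\Pi))\varphi=0$. Pairing with $W(0)\Phi$, $\Phi\in\N$, gives $\Pi\varphi=0$. Then $\varphi\in\N$, so $\varphi=0$. Hence $1+K(E)(W(s)+\Pi)$ is invertible for small $|E|$ and $|s|$. Thus $H(s)+\Pi$ has no spectrum in a fixed interval $[-e,0)$, and $H(s)$ has at most $n$ eigenvalues there.

Let $\varphi$ be an eigenfunction for one of them, normalized in $L^2(B)$. Then $\|(1+K(0)W(0))\varphi\|$ is small if $e$ and $|s|$ are small. So $\varphi$ is close to $\N$ in $L^2(B)$, and $\langle\varphi,W'(s)\varphi\rangle>0$. By first order perturbation theory, these eigenvalues increase with $s$.

Choose $e_*<e$ so that $H(0)$ has no spectrum in $[-e_*,0)$. Then choose $s^\sharp$ so that $-e_*$ stays in the resolvent set. If $P(s)\neq0$ for some $s>0$, follow the lowest eigenvalue in $(-e_*,0)$ backward in time. It decreases and cannot cross $-e_*$, which gives the contradiction $P(0)\ne0$.
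\end{proof}

\subsection{Outgoing Solutions at Complex Time}

The potential is not analytic in $s$. We give a meaning to complex times by the division theorem of Malgrange and Mather \cite{Ma}, in its Banach space form \cite{Mi}. It states the following. Let $W$ be a smooth function of $s$ with values in a real Banach space. Let $p(s,Z)$ be real and smooth, with a finite-dimensional parameter $Z$ and $p(s,0)=s^d$. Then, near $(0,0)$,
\begin{equation}\label{division}
W(s)=\sum_{j=0}^{d-1}W_j(Z)s^j+q(s,Z)\,p(s,Z)
\end{equation}
with smooth $W_j$ and $q$ taking values in the same space.

We apply this with $Z$ a complex $n\times n$ matrix, $d=2n$ and $p(s,Z)=|\det(s-Z)|^2$. The Banach space is that of bounded Hermitian potentials on $B$. In cases (ii) and (iii) of Definition \ref{crit} we use the electric, respectively the radial electric, potentials. For small $Z$ the zeros of $p$ are near $0$, so $q$ extends to all $s\in\R$. Note that $W_0(Z)=W(0)+O(|Z|^2)$ and $W_1(0)=W'(0)$.

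We call a function of $E$ \emph{regular} if it is continuous and is a smooth function of $|E|^{1/2}$ on each side of $0$. Its $j$-th derivative is then $O(|E|^{1/2-j})$ for $j\ge1$.

\begin{lemma}\label{family}
For $|E|\le e_0$ there are regular $n\times n$ matrices $Z(E)$ and $G(E)=G(E)^*$, and regular maps $\Phi_E,f_E,Y(s,E):\C^n\to L^2(B)$, such that
\begin{equation}\label{key}
\Phi_E=-K(E)f_E,\qquad f_E-W(s)\Phi_E=Y(s,E)\,(Z(E)-s),
\end{equation}
\begin{equation}\label{diss}
GZ-Z^*G=i\Lambda,\qquad\text{where }\Lambda(E):=2f_E^*\im K(E)f_E .
\end{equation}
At $E=0$ we have $Z=0$, $G=1$ and $Y(0,0)=W'(0)\Phi_0$, and $\Phi_E$ is the basis $\Phi_0$. The maps $Y$, $\partial_sY$ and their derivatives in $|E|^{1/2}$ are continuous in $s$ and $O((1+|s|)^{-1})$. If $\nu>0$, all these functions are smooth in $E$. For a simple level $Z$ is a scalar.
\end{lemma}

\begin{proof}
Consider the equation
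\begin{equation}\label{ift}
\Phi+Kf=0,\qquad f=\sum_jW_j(Z)\,\Phi\,Z^j .
\end{equation}
The unknowns are $Z$ and $\Phi$, where the columns of $\Phi-\Phi_0$ are orthogonal to $\N$ in $L^2(B)$. The bounded operator $K$ is a parameter. For $K=K(0)$ a solution is $(\Phi_0,0)$, and the derivative there is
\[
(\delta\Phi,\delta Z)\mapsto(1+K(0)W(0))\,\delta\Phi+K(0)W'(0)\Phi_0\,\delta Z .
\]
The operator $1+K(0)W(0)$ maps $\N^\perp$ bijectively onto $(W(0)\N)^\perp$. Also $(W(0)\Phi_0)^*K(0)W'(0)\Phi_0=-1$. So the derivative is invertible, and \eqref{ift} has a locally unique solution that is smooth in $K$. Put $K=K(E)$. Regularity follows from Lemma \ref{free}. Define
\begin{align*}
Y&=\sum_{j\ge1}\sum_{i<j}s^i\,W_j\Phi\,Z^{j-1-i}+q\,\Phi\;\overline{\det(s-Z)}\,\operatorname{adj}(s-Z),\\
G&=\sum_{j\ge1}\sum_{i<j}(Z^*)^i\,\Phi^*W_j\Phi\,Z^{j-1-i}.
\end{align*}
Then \eqref{division} gives \eqref{key}. For large $|s|$, solving \eqref{key} for $Y$ gives the bounds. The sum $GZ-Z^*G$ telescopes to $\Phi^*f-f^*\Phi=f^*(K-K^*)f$, which is \eqref{diss}.

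In case (iii), local uniqueness shows that $Z$ commutes with the rotations acting on $\C^n\cong\N$. By Schur's lemma it is a scalar.

In case (ii), let $\Theta$ be time reversal. It is antiunitary, $\Theta^2=-1$, it commutes with the $W_j$, and $\Theta K\Theta^{-1}=K^*$. The bilinear form $[\varphi,\psi]=\langle\Theta\varphi,\psi\rangle$ is antisymmetric, and $K$ and the $W_j$ are symmetric with respect to it. Define $\tilde G$ like $G$, with this form in place of the scalar product and $Z^{\mathsf T}$ in place of $Z^*$. Then $\tilde G$ is antisymmetric. It is invertible for small $E$, because $\Theta\N=\N$. The same telescoping gives $\tilde GZ=Z^{\mathsf T}\tilde G$, so $\tilde GZ$ is antisymmetric too. Antisymmetric $2\times2$ matrices are proportional, so $Z$ is a scalar.
\end{proof}

We decrease $e_0$ when necessary. In particular we take $e_0<e_*$, $|Z|\le s^\sharp$ and $G\ge1/2$.

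By Lemma \ref{ucp}, finitely many of the boundary values $u_{\kappa m}(R)$ of $\Phi_0z$ determine $z$. By continuity the same holds for $\Phi_Ez$, uniformly for small $E$. So \eqref{flux} and Lemma \ref{free} give, for $0<E\le e_0$ and some integer $N_0$,
\begin{equation}\label{Lambda}
\Lambda(E)\ge ck^{N_0}\quad(\nu=0),\qquad z^*\Lambda(E)z=e^{-2\pi\nu/k}\big(\gamma(\Phi_0z)+o(1)\big)\quad(\nu>0).
\end{equation}
Here $|z|=1$, and the $o(1)$ refers to $E\downarrow0$. For $E\le0$ we have $\Lambda=0$.

It follows from \eqref{diss} and \eqref{Lambda} that $Z(E)$ has no real eigenvalue for $E>0$. For $E<0$, extend $\Phi_E$ to $\R^3$ as $-(H_r-E)^{-1}f_E$. Then
\begin{equation}\label{key2}
(E-H(s))\Phi_E=Y(s,E)(Z(E)-s)\qquad(E<0).
\end{equation}
A positive eigenvalue $s$ of $Z(E)$ would thus make $E$ an eigenvalue of $H(s)$, which Lemma \ref{levels} excludes. By compactness, for every $\delta>0$,
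\begin{equation}\label{inv}
|(Z(E)-s)^{-1}|\le C_\delta/s\qquad(s\ge\delta,\ |E|\le e_0).
\end{equation}

Finally, \eqref{ode} and \eqref{diss} give
\begin{equation}\label{energy}
\partial_E(c^*Gc)=c^*(\partial_EG)c-\eps^{-1}c^*\Lambda c .
\end{equation}
Since $\partial_EG$ is integrable, Gronwall's lemma yields
\begin{equation}\label{cbound}
\sup_{|E|\le e_0}|c(E)|\le C,\qquad \lim_{\eps\to0}\ \sup_{\eta\le E\le e_0}|c(E)|=0\quad\text{for every }\eta>0 .
\end{equation}

\subsection{The Approximate Solution}

For an amplitude $a(s,E)$ with compact support in $E$ put
\[
I[a](s)=\frac1{\sqrt{2\pi\eps}}\int e^{-iEs/\eps}a(s,E)\,c(E)\,dE .
\]
By \eqref{ode} and an integration by parts,
\begin{equation}\label{parts}
I[a\,(Z-s)]=i\eps\,I[\partial_Ea].
\end{equation}
We also have
\begin{equation}\label{planch}
\|I[a]\|^2_{L^2(ds)}\le C\iint\big(\|a\|^2+\|\partial_sa\|^2\big)\,ds\,dE .
\end{equation}
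To see this, replace the first argument of $a$ by an independent variable $t$. Use $\sup_t\|g(t)\|^2\le\int(\|g\|^2+\|g'\|^2)\,dt$, and then Plancherel's theorem in $s$ together with \eqref{cbound}.

The function in \eqref{Omega} is $F=I[\chi f]$. For fixed $\eps$, the functions $F$ and $F'$ are $O(|t|^{-3/2})$, because $\chi fc$ is regular. Define
\begin{equation}\label{Psi}
\Psi(s)=-\frac i\eps\int_{-\infty}^se^{-iH_r(s-t)/\eps}F(t)\,dt .
\end{equation}
This is a strong solution of $i\eps\partial_s\Psi=H_r\Psi+F$. The Fourier transform of the retarded propagator is the boundary value of the resolvent. So Lemma \ref{free} and \eqref{key} give $1_B\Psi=I[\chi\Phi]$. By \eqref{key} and \eqref{parts},
\[
(i\eps\partial_s-H(s))\Psi=I[\chi(f-W(s)\Phi)]=i\eps\rho,\qquad \rho:=I[\partial_E(\chi Y)] .
\]
Let $U(s,t)=e^{i(s-t)/\eps}U^\eps(s,t)$ be the propagator of $H(s)$. Then
\begin{equation}\label{duhamel}
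\Psi(s)-U(s,-\delta)\Psi(-\delta)=\int_{-\delta}^sU(s,t)\rho(t)\,dt .
\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{error}
Let $\omega(\delta)$ be the upper limit, as $\eps\to0$, of the supremum over $s\ge-\delta$ of the norm of \eqref{duhamel}. Then $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty((-2,2))$ with $\theta=1$ on $[-1,1]$, a small $\eta$ and a large $M$. Split $a=\partial_E(\chi Y)$ into
\[
a_1=(1-\theta(E/\eta))\,a,\qquad a_3=\theta(E/(M\eps))\,a,\qquad a_2=a-a_1-a_3 .
\]

\emph{Energies of order one.} By \eqref{planch}, $\int_{-\delta}^\delta\|I[a_1]\|\,ds\le C_\eta\delta^{1/2}$. For $s\ge\delta$, apply \eqref{parts} to $a_1(Z-s)^{-1}$ and use \eqref{inv}. This gives $\|I[a_1](s)\|\le C_{\eta,\delta}\,\eps^{1/2}s^{-2}$.

\emph{Intermediate energies.} Decompose $a_2$ smoothly into dyadic pieces $a_\lambda$, supported where $|E|\asymp\lambda$, with $cM\eps\le\lambda\le C\eta$. Both $a_\lambda$ and $\partial_sa_\lambda$ are $O(\lambda^{-1/2}(1+|s|)^{-1})$, and a derivative in $E$ costs a factor $\lambda^{-1}$. By \eqref{parts},
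\[
s\,I[a_\lambda]=I[a_\lambda Z]-i\eps I[\partial_Ea_\lambda].
\]
Since $|Z|\le C\lambda^{1/2}$ on the support, \eqref{planch} gives
\[
\|I[a_\lambda]\|_{L^2}\le C,\qquad \|sI[a_\lambda]\|_{L^2}\le C(\lambda^{1/2}+\eps/\lambda).
\]
We use $\|g\|_{L^1}^2\le C\|g\|_{L^2}\|sg\|_{L^2}$ and sum over $\lambda$. The result is
\[
\|I[a_2]\|_{L^1(\R)}\le C(\eta^{1/4}+M^{-1/2}).
\]

\emph{Energies of order $\eps$.} With $E=\eps v$,
\[
I[a_3](s)=\frac1{\sqrt{2\pi}}\int e^{-ivs}\,\theta(v/M)\,\eps^{1/2}a(s,\eps v)\,c(\eps v)\,dv .
\]
The factor multiplying $e^{-ivs}$ is bounded by $C|v|^{-1/2}(1+|s|)^{-1}$, and its $v$-derivative by $C_M|v|^{-3/2}(1+|s|)^{-1}$. Splitting at $|v|=1/|s|$ and integrating by parts in the outer region gives $\|I[a_3](s)\|\le C_M(1+|s|)^{-3/2}$.

As $\eps\to0$, that factor converges to $\theta(v/M)|v|^{-1/2}Y_\pm(s)$ for $\pm v>0$, where
\[
Y_\pm(s)=\lim_{E\to\pm0}|E|^{1/2}\partial_EY(s,E).
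\]
Hence $I[a_3]$ converges in $L^1(\R)$ to a continuous function $g(s)$, which is a linear combination of $Y_+(s)$ and $Y_-(s)$. If $\nu>0$, then $g=0$.

Let $\nu=0$ and $s\neq0$. We claim that the range of $g(s)$ is orthogonal to the $L^2$-kernel of $H(s)$. A vector $\varphi$ in this kernel satisfies $\varphi=-K(0)W(s)\varphi$ on $B$. As in \eqref{L2}, $K_1W(s)\varphi=0$. By \eqref{key},
\[
\varphi^*Y(s,E)(Z-s)=(W(s)\varphi)^*(K(E)-K(0))f_E=O(E).
\]
So the regular function $\varphi^*Y(s,E)$ is $O(E)$, and $\varphi^*Y_\pm(s)=0$. This proves the claim.

We finish with the argument of Avron and Elgart \cite{AE}. For $s\neq0$, the columns of $g(s)$ lie in the closure of $\Ran H(s)$. By continuity and a partition of unity, $g$ can be approximated in $L^1(\R)$ by functions $H(s)h(s)$ with $h\in C_c^1(\R;H^1)$. Since $U(s,t)H(t)=-i\eps\,\partial_tU(s,t)$, we have
\[
\int_{-\delta}^sU(s,t)H(t)h(t)\,dt=O(\eps)
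\]
uniformly in $s$. So the contribution of $a_3$ to \eqref{duhamel} tends to zero uniformly.

Altogether $\omega(\delta)\le C_\eta\delta^{1/2}+C(\eta^{1/4}+M^{-1/2})$. Let $M\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{Late and Early Times}

\begin{lemma}\label{nonstat}
Let $\mathcal I=[\delta,\infty)$ or $\mathcal I=(-\infty,-\delta]$. Let $a(E)$ be regular with compact support. Suppose that $|(Z(E)-s)^{-1}|\le C/|s|$ for $s\in\mathcal I$ and $E\in\operatorname{supp}a$. Then $\|I[a]\|_{L^2(\mathcal I)}=o(\eps^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{parts}, $I[a]=i\eps I[\tilde a]$, where $\tilde a=\partial_E(a(Z-s)^{-1})=O(|E|^{-1/2}|s|^{-1})$. The part $\theta(E/\eta)\tilde a$ contributes at most $C(\eps\eta)^{1/2}/|s|$. For the other part, a second use of \eqref{parts} gives $C_\eta\eps^{3/2}/s^2$. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\emph{The outgoing state.} By Fourier inversion, $\int e^{iEt/\eps}F(t)\,dt=\sqrt{2\pi\eps}\,\chi f_Ec(E)$. The spectral measure of $H_r$, compressed to $B$, has density $\pi^{-1}\im K(E)$. So the spectral measure of $H_r$ in the state $\Omega^\eps z$ is
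\[
\eps^{-1}\chi(E)^2\,z^*c(E)^*\Lambda(E)c(E)z\;dE .
\]
Insert \eqref{energy} and integrate by parts. By \eqref{cbound} and dominated convergence, the terms with $\partial_EG$ and $\chi'$ tend to zero. Since $G(0)=\chi(0)=1$, we get, uniformly for $0\le E(k)\le e_0$ and $|z|=1$,
\begin{equation}\label{Omtail}
\|\Pi_k\Omega^\eps z\|^2=|c(E(k))z|^2+o(1),\qquad (\Omega^\eps)^*\Omega^\eps\to1 .
\end{equation}

\emph{Late times.} The difference $\Delta(s)=\Psi(s)-e^{-iH_rs/\eps}\Omega^\eps$ solves $i\eps\Delta'=H_r\Delta+F$, and it tends to zero as $s\to\infty$. With $\mathcal I=[s_1,\infty)$ we therefore have
\[
\sup_{s\in\mathcal I}\|\Delta(s)\|^2\le\frac2\eps\,\|F\|_{L^2(\mathcal I)}\,\|1_B\Delta\|_{L^2(\mathcal I)} .
\]
By \eqref{inv} and Lemma \ref{nonstat}, both $F$ and $1_B\Psi$ are $o(\eps^{1/2})$ in $L^2(\mathcal I)$. The state $\Omega^\eps$ has spectral support in $[0,e_0]$, where $K$ is bounded. Kato's smoothing estimate \cite[Section XIII.7]{RS} then gives $\|1_Be^{-iH_rs/\eps}\Omega^\eps\|_{L^2(ds)}\le C\eps^{1/2}$. Hence
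\begin{equation}\label{late}
\sup_{s\ge s_1}\|\Psi(s)-e^{-iH_rs/\eps}\Omega^\eps\|\to0 .
\end{equation}

\emph{Early times.} Fix $0<\delta\le s^\sharp$. Choose $\eta>0$ such that $|Z(E)|\le\delta/2$ for $-2\eta\le E\le0$. Write $\chi=\chi_1+\chi_2$, with $\chi_1$ supported in $E\le-\eta$ and $\chi_2$ supported in $E\ge-2\eta$. Split $F$ and $\Psi$ accordingly.

On the support of $\chi_2$, Lemma \ref{nonstat} applies with $\mathcal I=(-\infty,-\delta]$. Therefore
\[
\|\Psi_2(-\delta)\|^2\le\frac2\eps\,\|F_2\|_{L^2(\mathcal I)}\|1_B\Psi_2\|_{L^2(\mathcal I)}\to0 .
\]
For the other part, $\Psi_1=I[\chi_1\Phi]$ holds on all of $\R^3$. Let $Q=1-P(-\delta)$. The operator $(E-H(-\delta))^{-1}Q$ is bounded and smooth in $E$ on the support of $\chi_1$. By \eqref{key2},
\[
Q\Phi_E=(E-H(-\delta))^{-1}Q\,Y(-\delta,E)\,(Z+\delta).
\]
So \eqref{parts} gives $Q\Psi_1(-\delta)=O(\eps^{1/2})$. Thus
\begin{equation}\label{early}
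\|(1-P(-\delta))\Psi(-\delta)\|\to0 .
\end{equation}

\emph{End of the proof.} Consider the exact solution $\Xi(s)=U(s,0)\Psi(0)$. By Lemma \ref{error},
\[
\limsup_{\eps\to0}\ \sup_{s\ge-\delta}\|\Xi(s)-\Psi(s)\|\le2\omega(\delta),
\]
and consequently
\begin{equation}\label{exact}
\sup_{s\ge0}\|\Xi(s)-\Psi(s)\|\to0 .
\end{equation}
Together with \eqref{late} and \eqref{Omtail}, this shows that $\Xi^*\Xi\to1$. By \eqref{early},
\begin{equation}\label{inrange}
\limsup_{\eps\to0}\|(1-P(-\delta))\Xi(-\delta)\|\le2\omega(\delta).
\end{equation}
For small $\delta$ the right side is less than one, so $P(-\delta)$ has rank at least $n$. By Lemma \ref{levels} the rank is exactly $n$ on some interval $[s_*,0)$. The $n$ eigenvalues tend to the edge as $s\uparrow0$, because $H(0)$ has no spectrum in $[-e_*,0)$.

On $[s_0,-\delta]$ these eigenvalues are separated by a gap from the rest of the spectrum. The adiabatic theorem \cite[Chapter 2]{Te} gives $U(-\delta,s_0)P(s_0)=P(-\delta)U(-\delta,s_0)+O_\delta(\eps)$. So \eqref{inrange} holds with $s_0$ in place of $-\delta$ on the left side. As $\delta$ is arbitrary, $(1-P(s_0))\Xi(s_0)\to0$.

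Let $J$ be the unitary factor in the polar decomposition of $P(s_0)\Xi(s_0):\C^n\to\Ran P(s_0)$. Then $\|J-\Xi(s_0)\|\to0$. With $J^\eps=e^{-is_0/\eps}J$, \eqref{mainnorm} follows from \eqref{exact} and \eqref{late}. Then \eqref{maintail} follows from \eqref{Omtail}. \qed

\section{The Limit Laws}

\subsection{Proof of Theorem \ref{weibull}}

We first diagonalize $Z$ to high order. Let $N\ge N_0+2$. Replace $W$ and $q$ in \eqref{division} by their Taylor polynomials in $s$ of degree less than $N$. The two sides then differ by a polynomial in $s$ that has bounded coefficients and is divisible by $s^N$. Multiply by $\Phi$ and substitute $Z$ for $s$ on the right. The term containing $p$ vanishes by the Cayley--Hamilton theorem, so
\[
\sum_jW_j(Z)\Phi Z^j=\sum_{j<N}\frac{W^{(j)}(0)}{j!}\,\Phi Z^j+O(|Z|^N).
\]
With the polynomial on the right in place of $f$, equation \eqref{ift} is holomorphic in $(k,\Phi,Z)$. Its solution $(\Phi^N,Z^N)$ is holomorphic in $k$. It differs from $(\Phi,Z)$ by $O(|k|^N)$, since the derivative of the equation is invertible.

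For imaginary $k$ the operator $K$ is self-adjoint. The proof of \eqref{diss} then gives $G^NZ^N=(Z^N)^*G^N$, where $G^N>0$ is real analytic and $G^N(0)=1$. So $(G^N)^{1/2}Z^N(G^N)^{-1/2}$ is an analytic Hermitian family on the imaginary axis. By Rellich's theorem \cite[Section II.6]{K},
\[
Z^N(k)=S(k)\operatorname{diag}(\sigma_j(k))\,S(k)^{-1},
\]
where $S$ and the $\sigma_j$ are holomorphic, $S(0)$ is unitary, and $\sigma_j$ is real for imaginary $k$.

For real $k$ the function $\im\sigma_j$ is therefore odd. Evaluate \eqref{diss} on the $j$-th column $t$ of $S(k)$:
\[
t^*\Lambda t=2\im\sigma_j\;t^*Gt+O(k^N).
\]
By \eqref{Lambda},
\[
2\im\sigma_j=\gamma_jk^{2\ell_j+1}(1+O(k^2)),\qquad\gamma_j>0,\quad 2\ell_j+1\le N_0 .
\]

Put $\tilde c=S^{-1}c$. By \eqref{ode} and \eqref{cbound},
\[
\partial_k\tilde c=\frac i\eps E'(k)\operatorname{diag}(\sigma_j)\,\tilde c+O(1+k^{N+1}/\eps).
\]
The diagonal equation generates contractions. The error term has integral $o(1)$ over $0\le k\le k_\eps:=\eps^{1/(N_0+3)}$. Let $z_j$ be the columns of $S(0)$. On this interval we obtain
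\[
|c(E(k))z|^2=\sum_j|\langle z_j,z\rangle|^2\exp\Big(-\frac2\eps\int_0^k\im\sigma_j(k')\,E'(k')\,dk'\Big)+o(1).
\]
Since $E'(k)\sim k$, this proves \eqref{weib} for $k\le k_\eps$. At $k=k_\eps$ both sides of \eqref{weib} tend to zero. Both $T^\eps$ and the sum decrease in $k$, so \eqref{weib} holds for all $k$.

By \eqref{diss}, $\Lambda/k$ converges to $S(0)\operatorname{diag}(2\im\sigma_j'(0))S(0)^*$. The rank of this matrix is the number of $j$ with $\ell_j=0$. By \eqref{flux}, the same limit is the form $\sum_m|u_{-1,m}(R)|^2$. By \eqref{L2} its kernel is $\N\cap L^2$.

If $\N\subset L^2$, then $K_1f_0=0$. So the $k$-derivative of \eqref{ift} vanishes at the base point, and
\begin{equation}\label{quad}
Z=O(k^2),\qquad f_E=f_0+O(k^2).
\end{equation}

For a simple level, all $\sigma_j$ agree with $\sigma$ up to $O(k^N)$, and $\Lambda=2\im\sigma\,G\sim\gamma k^{2\ell+1}$. We read off $\ell$ and $\gamma$ from \eqref{flux} and Lemma \ref{free}(a). At $E=0$, the channels with $\ell(\kappa)=\ell'$ satisfy $\sum|u_{\kappa m}(R)|^2=R^{-2\ell'}\|y\|^2$. They contribute $\|y\|^2k^{2\ell'+1}/((2\ell'-1)!!)^2$ to leading order. Higher channels contribute $O(k^{2\ell'+3})$.

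It remains to exclude lower channels. There are none if $\ell'=0$. In case (iii) only one value of $\kappa$ occurs. If $\ell'=1$, then $\N\cap L^2\neq\{0\}$. Since all $\ell_j$ are equal, it follows that $\N\subset L^2$. Then \eqref{quad} gives $u_{-1,m}(R)=O(k^2)$, so this channel contributes $O(k^5)$. \qed

\subsection{Proof of Theorem \ref{gumbel}}

Let $|z|=1$ and $\mathsf n(E)=z^*c^*Gcz$. By \eqref{energy} and \eqref{Lambda}, for $E>0$,
\[
\partial_E\log\mathsf n=O(1)-\eps^{-1}e^{-2\pi\nu/k}\,\tilde\gamma(E),\qquad \gamma_--o(1)\le\tilde\gamma(E)\le\gamma_++o(1).
\]
Here $o(1)$ refers to $E\downarrow0$ and is uniform in $\eps$ and $z$. As $k\downarrow0$,
\[
\int_0^ke^{-2\pi\nu/k'}E'(k')\,dk'\sim\frac{k^3e^{-2\pi\nu/k}}{2\pi\nu}.
\]
For $k=k^\eps(\xi)$, the right side divided by $\eps$ tends to $4\pi^2\nu^2e^{-\xi}$. With \eqref{maintail} this gives the two bounds.

For a simple level, $\Lambda=2\im\sigma\,G$ and $G(0)=1$, so $\gamma_-=\gamma_+$. The same computation and \eqref{cbound} then give $|c(E(k))z|^2=T_0^\eps(k)+o(1)$, uniformly for $0\le E(k)\le e_0$. \qed

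\subsection{Proof of Theorem \ref{decay}}

Here $Z=\sigma$ is a scalar, and we treat $c$ as a scalar. The function $\sigma$ is $C^1$, and $\sigma/E$ is regular. For $\nu>0$ this is clear. For $\nu=0$ it follows from \eqref{quad} and from the holomorphic approximation $Z^N$.

Since $H_r\Phi_0=-W(0)\Phi_0$, we have by \eqref{key}
\[
i\eps\,\partial_s(\Phi_0^*\Psi)=\Phi_0^*(F-W(0)\Psi)=I[\chi\,\Phi_0^*Y(0,E)\,\sigma].
\]
Integrating from $s=-\infty$ gives
\[
\Phi_0^*\Psi=I[a],\qquad a(E)=\chi\,\Phi_0^*Y(0,E)\,\sigma/E,\qquad a(0)=\sigma'(0)\,1 .
\]
For small $E<0$, \eqref{key2} shows that $a(E)=\Phi_0^*\Phi_E$. Now $f_E=-H_r\Phi_0+O(E)$, and $E(H_r-E)^{-1}\to0$ strongly as $E\uparrow0$. Hence $a(0)=\Phi_0^*\Phi_0$. This shows that $b$ is well defined, that $\sigma'(0)=1/b$, and that $P_\N=b\,\Phi_0\Phi_0^*$.

By \eqref{exact}, it suffices to prove that $b\,|I[a](s)z|^2=T_0^\eps(\sqrt{2bs})+o(1)$ for $|z|=1$, along any sequence $\eps\to0$, $s=s_\eps\ge0$. If $s$ stays away from $0$, both sides tend to zero, by \eqref{parts} and \eqref{inv}. So let $s\to0$.

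We may assume $\re\sigma'\ge1/(2b)$ on $[-e_0,e_0]$. Define $E_s\ge0$ by $\re\sigma(E_s)=s$. Then $|\sigma(E)-s|\ge|E-E_s|/(2b)$. Split $a$ with the cutoff $\theta((E-E_s)/(M\sqrt\eps))$. By \eqref{parts}, the outer part contributes $O(1/M)$.

In the inner part put $E=E_s+\sqrt\eps\,v$. Up to a phase independent of $v$,
\[
c(E)e^{-iEs/\eps}=|c(E)|\,\big(e^{iv^2/(2b)}+o(1)\big)\qquad(|v|\le2M).
\]
We know that $|c(E)|^2=T_0^\eps(k)+o(1)$ for $E\ge0$, and $|c(E)|=1$ for $E\le0$. As a function of $E$, the expression $T_0^\eps$ varies on the scale $\eps^{2/(2\ell+3)}$ if $\nu=0$, where now $\ell\ge1$. If $\nu>0$ it varies on the scale $L^{-3}$. Both scales are much larger than $\sqrt\eps$, so $|c(E)|=|c(E_s)|+o(1)$.

Let $\eps\to0$ and then $M\to\infty$. The Fresnel integral gives
\[
b\,|I[a](s)z|^2=|c(E_s)|^2+o(1)=T_0^\eps(k_s)+o(1),
\]
where $E(k_s)=E_s$. For $\nu=0$ we have $k_s=\sqrt{2bs}\,(1+o(1))$. For $\nu>0$ the function $\sigma$ is smooth, so $1/k_s=1/\sqrt{2bs}+O(\sqrt s)$. In both cases $T_0^\eps(k_s)=T_0^\eps(\sqrt{2bs})+o(1)$. \qed

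\section*{Appendix: Proof of Lemma \ref{free} for $\nu>0$}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Exterior solutions}

For $r\ge R$, the system \eqref{radial} is $(u,w)'=(M_1/r+M_0)(u,w)$, where
\[
M_1=\begin{pmatrix}-\kappa&-\nu\\ \nu&\kappa\end{pmatrix},\qquad M_0=\begin{pmatrix}0&2+E\\-E&0\end{pmatrix}.
\]
Put $a=\nu(1+E)$. Then $M_1^2=\kappa^2-\nu^2$, $M_0^2=-k^2$ and $M_1M_0+M_0M_1=2a$. Choose $g$ with $g^2=\kappa^2-\nu^2$, taking the sign of $\kappa$ if $|\kappa|>\nu$. Then $|g-\kappa|\le\nu$, and $(g-\kappa,\nu)$ is an eigenvector of $M_1$ with eigenvalue $g$. We have
\[
(\partial_r-M_1/r-M_0)(\partial_r+M_1/r+M_0)=\partial_r^2-\frac{M_1^2+M_1}{r^2}-\frac{2a}r+k^2 .
\]
So every solution of $h''=Qh$, with $Q=g(g+1)/r^2+2a/r-k^2$, gives a solution of \eqref{radial}:
\begin{equation}\label{uw}
u=(g-\kappa)(h'+gh/r)+(2+E)\nu h,\qquad w=\nu(h'+gh/r)-E(g-\kappa)h .
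\end{equation}

Let $l\in\{g,-g-1\}$ have $\re l\ge-1/2$. For large $|\kappa|$, $l$ is real and $l=|\kappa|+O(1)$. With $\eta=a/k$, the outgoing or decaying solution is the Whittaker function
\begin{equation}\label{whit}
h(r)=r^{l+1}\int_{-ik}^\infty e^{-rt}(t+ik)^{l+i\eta}(t-ik)^{l-i\eta}\,dt .
\end{equation}
That it solves the equation is checked by an integration by parts. For $E>0$ we integrate along $[-ik,0]$ and then along $[0,\infty)$, with principal branches. For $E=0$ we take
\begin{equation}\label{h0}
h_0(r)=r^{l+1}\int_0^\infty e^{-rt-2\nu/t}\,t^{2l}\,dt=2(2\nu)^{l+1/2}\sqrt r\,K_{2l+1}(\sqrt{8\nu r}),
\end{equation}
where $K_{2l+1}$ is the modified Bessel function. The solution \eqref{uw} is nontrivial for small $|E|$, since $u/h\to ik(g-\kappa)+(2+E)\nu$ as $r\to\infty$. Put $d_\kappa(E)=w(R)/u(R)$, so that $\tau_\kappa=2\im d_\kappa$. At $E=0$, \eqref{radial} gives
\begin{equation}\label{ext}
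-(\bar uw)(R)=\int_R^\infty\big((2-A_r)|w|^2+A_r|u|^2\big)\,dr>0 .
\end{equation}
In particular $u(R)\ne0$.

\subsection*{Smoothness of $d_\kappa$}

We show that $d_\kappa$ is smooth on an interval around $0$ that does not depend on $\kappa$, and that $|\partial_E^jd_\kappa|\le C_j|\kappa|$.

Continue $h$ to the ray $z=z_0+e^{i\pi/4}t$, $t\ge0$. There $h$ and $h'$ decay faster than any power, and $\partial_t^2h=iQh$. For large $|\kappa|$ take $z_0=R$. Then $g(g+1)\ge0$, so
\[
\re(iQ)\ge2a\,\frac{\im z}{|z|^2}\ge q(t):=\frac{ct}{(1+t)^2}.
\]
For the finitely many other $\kappa$, the same lower bound $q$ holds if we take $z_0=R+e^{i\pi/4}t_0$ with $t_0$ large.

If $\partial_t^2\varphi=iQ\varphi+F$, then $|\varphi|''\ge q|\varphi|-|F|$ in the sense of distributions. Given $N$, the function $\omega=(T^2+t^2)^{-N}$ satisfies $q\omega-\omega''\ge c\,\omega/(1+t)$ if $T$ is large. For $\varphi$ vanishing at infinity, the maximum principle therefore gives
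\[
|\varphi(t)|\le C_N(1+t)^{-2N}\Big(|\varphi(0)|+\sup_{t'\ge0}(1+t')^{2N+1}|F(t')|\Big),
\]
uniformly in $\kappa$ and $E$.

It follows that $h(z_0)\ne0$, and that $\hat h_E=h/h(z_0)$ decays rapidly, uniformly in $\kappa$ and $E$. The difference $\hat h_E-\hat h_{E'}$ vanishes at $t=0$ and solves the equation with $F=i(Q_E-Q_{E'})\hat h_{E'}$. The $E$-derivatives of $Q$ are bounded uniformly in $\kappa$. Taking difference quotients repeatedly, we find that $\hat h_E$ is smooth in $E$, with derivatives that decay rapidly and uniformly. The Wronskian identity shows that $\zeta=h'(z_0)/h(z_0)$ satisfies
\[
\partial_E\zeta=-\int(\partial_EQ)\,\hat h_E^2\,dz .
\]
So all $E$-derivatives of $\zeta$ of positive order are bounded uniformly in $\kappa$.

For finitely many $\kappa$, we solve the equation from $z_0$ back to $R$ and use $u(R)\ne0$. For large $|\kappa|$ and $E=0$, the function $Q$ is positive and decreasing on $[R,\infty)$. The Riccati equation then gives $-\sqrt{Q(R)}\le\zeta\le0$. Since $|g-\kappa|\sim\nu^2/(2|\kappa|)$, we obtain, for small $|E|$ and $|\kappa|\to\infty$,
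\[
|(g-\kappa)(\zeta+g/R)|\le\nu^2/R+o(1)\le\nu/2+o(1).
\]
By \eqref{uw},
\begin{equation}\label{ulower}
|u(R)|\ge\nu|h(R)|\qquad\text{for large }|\kappa| .
\end{equation}
The bounds on $d_\kappa$ now follow from \eqref{uw}.

\subsection*{The operator $K(E)$}

Define $K(E)f$ as the solution of $(H_r-E)\Phi=f$ in $B$ with $w_{\kappa m}(R)=d_\kappa u_{\kappa m}(R)$. Write $f=(f_1,f_2)$ and $\Phi=(\phi,\phi_2)$, and let $\mathsf p=-i\sum_j\sigma_j\partial_j$ with the Pauli matrices $\sigma_j$. Then $\phi_2=(2+E-A_r)^{-1}(\mathsf p\phi-f_2)$. What remains is a variational problem for $\phi\in H^1(B)^2$. Its right side is bounded by $C\|f\|$, and its form is
\[
\int_B\Big(\frac{|\mathsf p\phi|^2}{2+E-A_r}+(A_r-E)|\phi|^2\Big)-\sum_{\kappa,m}d_\kappa(E)\,|u_{\kappa m}(R)|^2 .
\]
By the trace theorem and the bounds on $d_\kappa$, this form is bounded on $H^1(B)^2$ and smooth in $E$.

At $E=0$, extend $\phi$ by the decaying exterior solution. By \eqref{ext}, the form becomes the same integral taken over $\R^3$. It is therefore at least $\frac12\|\nabla\phi\|^2+(\nu/R)\|1_B\phi\|^2$. So the problem is uniquely solvable for small $|E|$. Both $K(E)$ and the boundary values are smooth in $E$, and $K(E)$ is self-adjoint for $E\le0$.

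The other exterior solutions at $E=0$ grow like $e^{\sqrt{8\nu r}}$. This gives uniqueness in the class $(1+|x|)^{-1}\Phi\in L^2$. In particular, $0$ is not an eigenvalue of $H_r$.

By \eqref{ext}, the lower component of the solution at $E=0$ is in $L^2$. Integrating $(r\bar uw)'$ over $[R,\infty)$ gives
\[
\nu\int_R^\infty|u|^2\le R|d_\kappa(0)||u(R)|^2+\int_R^\infty|u||w| .
\]
Summing over the channels shows that the upper component is in $L^2$ too.

In each channel, \eqref{whit} is continuous as $E$ approaches a nonzero real point from the upper half-plane. By Stone's formula, the spectral measure of $H_r$ compressed to $B$ has the density $\pi^{-1}\im K(E)$ near $0$. This density is smooth in norm. So the compressed resolvent is norm continuous up to the real axis. Its boundary value agrees with $K(E)$ in every channel. It is compact as a norm limit of compact operators.

\subsection*{The Gamow factor}

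Let $E>0$. The flux $\im(\bar uw)$ does not depend on $r$, and $w/u\to ik/(2+E)$ at infinity. With $h_\infty=\lim_{r\to\infty}|h(r)|$ we therefore get
\begin{equation}\label{tauh}
\tau_\kappa|u(R)|^2=\frac{2k}{2+E}\,\big|ik(g-\kappa)+(2+E)\nu\big|^2\,h_\infty^2 .
\end{equation}
Watson's lemma, applied to \eqref{whit} on the horizontal ray from $-ik$, gives
\[
h_\infty^2=|\Gamma(l+1+i\eta)|^2\,(2k)^{2\re l}\,e^{\pi(\im l-\eta)} .
\]
Since $\eta-\nu/k\to0$, Stirling's formula gives, for fixed $\kappa$,
\[
k\,h_\infty^2\sim\pi(2\nu)^{2\re l+1}e^{-2\pi\nu/k}\qquad(E\downarrow0).
\]

On $[0,\infty)$ the integrand of \eqref{whit} is $e^{-rt}(t^2+k^2)^le^{-2\eta\arctan(k/t)}$. The segment $[-ik,0]$ contributes $O(e^{-\pi\eta})$ for fixed $\kappa$. By dominated convergence, $h\to h_0$ and $h'\to h_0'$. By \eqref{h0},
\[
\sqrt{2\nu}\,r^{-1/2}e^{2\sqrt{8\nu r}}|h_0(r)|^2\to\pi(2\nu)^{2\re l+1}\qquad(r\to\infty).
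\]
At $E=0$ we also have $u/h_0\to2\nu$ as $r\to\infty$. Inserting these facts into \eqref{tauh} proves that $e^{2\pi\nu/k}\tau_\kappa$ converges to the positive limit given by \eqref{tau0}.

It remains to prove the uniform bound for large $|\kappa|$, where $l$ is real. The inequality $|\Gamma(x+i\eta)|^2\le C|x+i\eta|^{2x-1}e^{-\pi\eta}$ for $x\ge1$ \cite[\S5.6]{DLMF} gives
\[
k\,h_\infty^2\le(Cl)^{2l+1}e^{-2\pi\nu/k}.
\]
In \eqref{whit}, the integrand on $[0,\infty)$ is positive, and the segment contributes at most $k^{2l+1}$ in modulus. Hence
\[
|h(R)|\ge R^{l+1}\Big(e^{-2a}\int_1^\infty e^{-Rt}t^{2l}\,dt-k^{2l+1}\Big)\ge(cl)^{2l}.
\]
By \eqref{ulower} and \eqref{tauh}, $e^{2\pi\nu/k}\tau_\kappa\le(Cl)^{2l+1}(cl)^{-4l}$, which is bounded. \qed

\end{document}
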